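\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{fact*}{Fact}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\newtheorem*{example*}{Example}

\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\one{\mathbf 1}
\def\re{\operatorname{Re}}

\begin{document}
\title[Gaussian mixing and unimodular eigenvectors]
{Gaussian mixing and unimodular eigenvectors:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bayart and Matheron states sufficient conditions for an operator on a
complex separable Fr\'echet space to be weakly or strongly mixing with respect to a
Gaussian measure with full support, together with converses on Banach spaces with
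cotype 2. We give short proofs, in full generality, of the weak mixing criterion and
of both converses. The strong mixing criterion is false as stated, already for a
weighted shift on $c_0$. We prove it for spaces with type 2, and we show that it
fails on a subspace of $\ell^2(Y)$ whenever the Banach space $Y$ does not have type 2.
\end{abstract}

\maketitle

\section{Introduction}

Which linear operators are mixing transformations for some measure with full
support? Since the work of Flytzanis \cite{F} and of Bayart and Grivaux
(\cite{BG1}, \cite{BG2}), this question has been studied through Gaussian measures
and \emph{$\TT$-eigenvectors}, the eigenvectors whose eigenvalue lies on the unit
circle $\TT$. The most general answer is the main theorem of Bayart and Matheron
\cite{BM}. The purpose of this paper is to simplify its proof, and to correct its
statement.

\smallskip
We begin with the definitions. Let $T$ be a continuous linear operator on a complex
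separable Fr\'echet space $X$. It is \emph{strongly mixing} for an invariant
probability measure $\mu$ if $|\mu(A\cap T^{-n}B)-\mu(A)\mu(B)|\to0$ for all Borel
sets $A,B$, and \emph{weakly mixing} if this convergence holds in the Ces\`aro sense.
One adds the words \emph{in the Gaussian sense} when $\mu$ can be taken Gaussian with
full support. A measure on $\TT$ is \emph{Rajchman} if its Fourier coefficients tend
to $0$, and a \emph{$\mathcal U_0$-set}, or set of extended uniqueness, is a subset of
$\TT$ which is null for all positive Rajchman measures. The $\TT$-eigenvectors of $T$
are \emph{perfectly spanning} if
$$\overline{\rm span}\bigcup_{\lambda\in\TT\setminus D}\ker(T-\lambda)=X$$
for every countable set $D$, and \emph{$\mathcal U_0$-perfectly spanning} if this holds
for every Borel $\mathcal U_0$-set $D$.

\smallskip
Theorem 1.1 of \cite{BM} makes three assertions: (1) perfect spanning implies weak
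mixing in the Gaussian sense; (2) $\mathcal U_0$-perfect spanning implies strong mixing
in the Gaussian sense; (3) both converses hold on Banach spaces with cotype 2. We
prove (1) and (3) exactly as stated. We do not prove (2) as stated, because
\emph{it is false}.

\begin{example*}
Put $\beta_n=(\log(n+e))^{1/4}$, and let $T$ be the weighted shift on $c_0(\NN)$
given by $(Tx)_n=(\beta_{n+1}/\beta_n)\,x_{n+1}$. The vectors
$E(\lambda)=(\lambda^n/\beta_n)_{n\ge0}$ satisfy, with $X=c_0(\NN)$,
\begin{equation}\label{field}
E:\TT\to X\text{ is continuous},\qquad TE(\lambda)=\lambda E(\lambda),\qquad
\overline{\rm span}\,E(\TT)=X.
\end{equation}
For the last point, note that if $a\in\ell^1$ and $\sum a_n\lambda^n/\beta_n$ vanishes
on $\TT$, then $a=0$. A $\mathcal U_0$-set is Lebesgue null, so its complement is
dense. Hence \eqref{field} implies $\mathcal U_0$-perfect spanning.

Suppose that $T$ is strongly mixing for a Gaussian measure $\mu$ with full support.
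The variables $\zeta_n(x)=(T^nx)_0=\beta_nx_n$ have the same nonzero norm in
$L^2(\mu)$, and after dilating $\mu$ this norm is $1$. By mixing, there is $q\geq1$
such that $|\langle\zeta_n,\zeta_k\rangle|\le1/2$ whenever $|n-k|\ge q$. The real
Gaussian variables $\re\zeta_q,\re\zeta_{2q},\dots$ are then at mutual $L^2$-distance
at least $1/\sqrt2$. Sudakov's inequality, recalled in section \ref{background}, gives
$c>0$ such that
$$c\sqrt{\log N}\le\int\max_{1\le k\le N}\re\zeta_{kq}\,d\mu
\le\big(\log(Nq+e)\big)^{1/4}\int\|x\|\,d\mu(x)$$
for all $N$. The last integral is finite, so this is impossible.
\end{example*}

Here is the corrected theorem. Only (2) differs from the statement in \cite{BM}. Type
and cotype are defined in section \ref{background}.

\begin{theorem}\label{main}
Let $T$ be an operator on a complex separable Fr\'echet space $X$.
\begin{enumerate}[\rm(1)]
\item If the $\TT$-eigenvectors of $T$ are perfectly spanning, then $T$ is weakly
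mixing in the Gaussian sense.
\item If they are $\mathcal U_0$-perfectly spanning and $X$ has type $2$, then $T$ is
strongly mixing in the Gaussian sense.
\item If $X$ is a Banach space with cotype $2$ and $T$ is weakly (resp.\ strongly)
mixing in the Gaussian sense, then its $\TT$-eigenvectors are perfectly (resp.\
$\mathcal U_0$-perfectly) spanning.
\end{enumerate}
\end{theorem}

By the next result, type 2 cannot be replaced in (2) by any weaker property of Banach
spaces that passes to closed subspaces and from $Y$ to $\ell^2(Y)$.

\begin{theorem}\label{sharp}
Let $Y$ be a complex separable Banach space which does not have type $2$. On some
closed subspace of $\ell^2(Y)$, there is an operator whose $\TT$-eigenvectors are
$\mathcal U_0$-perfectly spanning and which is not strongly mixing in the Gaussian
sense.
\end{theorem}

Taking $Y=\ell^p$ with $1\le p<2$, we see that $\mathcal U_0$-perfect spanning does not
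characterize Gaussian strong mixing on spaces with cotype 2. On Hilbert spaces it
does, by Theorem \ref{main}.

\smallskip
Let us compare our arguments with the earlier ones.

\begin{remarks*}
\begin{enumerate}[\rm(i)]
\item The proof of (1) in \cite{BM} builds H\"older eigenvector fields on the Cantor
group, estimates their Walsh coefficients to obtain gamma-radonifying operators, and
glues these operators together. Grivaux and Matheron \cite{GM} later gave a softer
Baire category argument on Banach spaces, but it yields only an ergodic measure, which
need not be Gaussian.
\item We keep two ideas from Grivaux \cite{G} and from \cite{BM}: discarding countably
many eigenvalues, and then perturbing eigenvectors repeatedly. The simplification is to
perturb a step function on one interval at a time, and to multiply each perturbation by
the Brownian increment over that interval. The measure is then the law of a single
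absolutely convergent series. No regularity estimate, vector-valued Fourier series or
gamma-radonifying operator is needed, and Fr\'echet spaces require no extra work.
\item Part (3) is due to \cite{BG2} for weak mixing and to \cite{BM} for strong mixing.
The proof in \cite{BM} quotes a representation theorem for gamma-radonifying operators
into spaces with cotype 2. We treat one functional at a time and use only the
definition of cotype.
\item For Banach spaces, (2) follows from \cite[Theorem 2.8]{BM} and \cite{DSR}. Our
proof is a shortened form of that argument, and we claim no new idea there.
\item The shift in the Example does have a non-Gaussian strongly mixing measure with
full support (\cite{MP}, \cite{Ag}). If instead $\beta_n/\sqrt{\log n}\to\infty$, there
is a Gaussian one (\cite{Ag}). We know of no earlier mention of the failure of the
original assertion (2).
\end{enumerate}
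\end{remarks*}

Section \ref{background} collects the standard facts we use. Parts (1) and (3) of
Theorem \ref{main} are proved in sections \ref{weak} and \ref{converse}. Part (2) and
Theorem \ref{sharp} are proved in section \ref{strong}. These three sections are
independent of each other. In section \ref{final} we locate the gap in \cite{BM} and
ask two questions.

\medskip\noindent
{\bf Notation and conventions.} We write $\NN=\{0,1,\dots\}$ and
$\widehat\sigma(n)=\int_\TT\lambda^n\,d\sigma(\lambda)$. The topology of $X$ is given
by semi-norms $p_0\le p_1\le\cdots$. The letters $g,g_1,g_2,\dots$ denote independent
standard complex Gaussian variables, so that $\EE|g|^2=1$. Measures are sigma-finite
with separable $L^2$ spaces. Statements of \cite{BM} are quoted and numbered as in the
arXiv version.

\section{Background}\label{background}

\subsection{Gaussian measures and white noise}
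A complex random variable $\zeta$ will be called \emph{Gaussian} if it has the law of
$cg$ for some $c\ge0$. In that case
\begin{equation}\label{char}
\EE\, e^{i\re\zeta}=e^{-\|\zeta\|_2^2/4}.
\end{equation}
A \emph{Gaussian space} is a linear space of such variables; its closure in $L^2$ is
again one. By \eqref{char}, the joint law of finitely many elements of a Gaussian space
depends only on their Gram matrix, and orthogonal elements are independent.

A Borel probability measure $\mu$ on $X$ is \emph{Gaussian} if every $x^*\in X^*$ is a
Gaussian variable on $(X,\mu)$. Equivalently, $\mu$ is the law of an almost surely
convergent series $\sum g_nx_n$. We use the following textbook facts; see \cite{Bo},
and \cite[Theorem 3.18]{LT} for the last one.
\begin{itemize}
\item If $\mu$ is Gaussian, every continuous semi-norm is in $L^2(\mu)$. Moreover,
$\mu$ has full support if and only if $\|x^*\|_{L^2(\mu)}>0$ for all $x^*\ne0$.
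\item A complex Borel measure on $X$ is determined by the integrals of the functions
$e^{i\re x^*}$. Hence these functions span a dense subspace of $L^2(\mu)$.
\item (Sudakov) If $\eta_1,\dots,\eta_N$ are real, centred and jointly Gaussian, with
$\|\eta_k-\eta_l\|_2\ge\delta$ for $k\ne l$, then
$\EE\max_k\eta_k\ge c\,\delta\sqrt{\log N}$, where $c>0$ is absolute.
\end{itemize}
We also use Wiener's lemma: a complex measure $\sigma$ on $\TT$ has no atoms if and only
if $\frac1N\sum_{n=1}^{N}|\widehat\sigma(n)|\to0$.

\smallskip
A \emph{white noise} for a measure $m$ is a linear isometry $W$ from $L^2(m)$ onto a
Gaussian space. One is obtained by sending an orthonormal basis to $(g_n)$. For a finite
sum $F=\sum f_ix_i$ with $f_i\in L^2(m)$ and $x_i\in X$, we put $W(F)=\sum W(f_i)x_i$.
This depends only on $F$, since $x^*(W(F))=W(x^*\circ F)$ for all $x^*\in X^*$.

The space $X$ has \emph{type $2$} if for each continuous semi-norm $p$ there is another
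one, $p'$, such that $\EE\,p(\sum g_ix_i)^2\le\sum p'(x_i)^2$ for all finite families
$(x_i)$. For Banach spaces this is the usual notion. It also covers all spaces defined
by Hilbertian semi-norms, such as the space of entire functions. A Banach space has
\emph{cotype $2$} if $\sum\|x_i\|^2\le C\,\EE\|\sum g_ix_i\|^2$ for some constant $C$.
For $F$ as above, these properties give respectively
\begin{align}
\EE\,p(W(F))^2&\le\int p'(F)^2\,dm,\label{type}\\
\int\|F\|^2\,dm&\le C\,\EE\|W(F)\|^2.\label{cotype}
\end{align}
Indeed, if $F=\sum\one_{A_i}x_i$ with disjoint sets $A_i$, then $W(F)$ has the law of
$\sum g_i\sqrt{m(A_i)}\,x_i$. The general case follows by approximating the $f_i$ by
simple functions. These inequalities are classical (see \cite{vN}).

\smallskip
Finally, let $\mu$ be a $T$-invariant Gaussian measure and $x^*\in X^*$. By Herglotz's
theorem, there is a positive measure $\sigma$ on $\TT$, the \emph{spectral measure} of
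$x^*$, with
$$\langle x^*\circ T^n,x^*\circ T^k\rangle_{L^2(\mu)}=\widehat\sigma(n-k)
\qquad(n,k\ge0).$$
It is nonzero if $\mu$ has full support and $x^*\ne0$. Since $x^*$ has mean $0$,
$\sigma$ is Rajchman if $T$ is strongly mixing, and has no atoms if $T$ is weakly mixing.

\subsection{A criterion for mixing}
The next lemma is the classical mixing criterion for Gaussian systems (see
\cite[Chapter 14]{CFS}), in the form used in linear dynamics since \cite{BG1}.

\begin{lemma}\label{criterion}
Let $(S,m)$ be a measure space, and let $E:S\to X$ and $\phi:S\to\TT$ be measurable
maps with $TE=\phi E$. Let $\mu$ be a Gaussian measure on $X$ such that
\begin{equation}\label{cov}
\int_X|x^*|^2\,d\mu=\int_S|x^*\circ E|^2\,dm>0\qquad\text{for all }x^*\ne0.
\end{equation}
Then $\mu$ is $T$-invariant and has full support. Moreover, with respect to $\mu$,
\begin{enumerate}[\rm(a)]
\item $T$ is weakly mixing if $m(\phi^{-1}\{\lambda\})=0$ for every $\lambda\in\TT$;
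\item $T$ is strongly mixing if $\int\phi^nh\,dm\to0$ for every $h\in L^1(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{cov}, $\mu$ has full support, and $x^*\circ T$ has the same $L^2(\mu)$-norm as
$x^*$. Invariance follows from \eqref{char}. Given $x^*,y^*\in X^*$, polarization yields
$$c_n:=\langle x^*\circ T^n,y^*\rangle_{L^2(\mu)}=\int\phi^nh\,dm,\qquad
h=(x^*\circ E)\,\overline{(y^*\circ E)}\in L^1(m).$$
Put $u=e^{i\re x^*}$ and $v=e^{i\re y^*}$. Applying \eqref{char} to $x^*\circ T^n-y^*$,
we get
$$\int(u\circ T^n)\,\overline v\,d\mu
=e^{\frac12\re c_n}\int u\,d\mu\int\overline v\,d\mu.$$
Such functions span a dense subspace of $L^2(\mu)$. So $T$ is strongly mixing if $c_n$
always tends to $0$, and weakly mixing if the bounded sequence $|c_n|$ always tends to
$0$ in the Ces\`aro sense. This gives (b). It also gives (a), by Wiener's lemma applied
to the atomless measure $(hm)\circ\phi^{-1}$.
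\end{proof}

\section{The weak mixing case}\label{weak}

We prove Theorem \ref{main} (1). Assume that the $\TT$-eigenvectors of $T$ are perfectly
spanning.

\subsection{Discarding countably many eigenvalues}
Fix a countable base for the topology of the closed set
$\mathbf V=\{(x,\lambda)\in X\times\TT;\ Tx=\lambda x\}$. Project each basic open set
to $\TT$, and let $D$ be the union of those projections which are countable. Then $D$ is
countable. Put $\mathbf Z=\{(x,\lambda)\in\mathbf V;\ \lambda\notin D\}$.

\begin{fact*}
Every $(x,\lambda)\in\mathbf Z$ is a limit of points $(x',\lambda')\in\mathbf Z$ with
$\lambda'\ne\lambda$.
\end{fact*}

Indeed, since $\lambda\notin D$, the projection of a basic neighbourhood of
$(x,\lambda)$ is uncountable, so it is not contained in $D\cup\{\lambda\}$.

By perfect spanning and separability, there are points $(x_j,\lambda_j)\in\mathbf Z$,
$j\in\NN$, such that the $x_j$ span a dense subspace of $X$. We rescale the $x_j$ so that
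$p_j(x_j)\le2^{-j}$.

\subsection{The eigenvector field}
Let $t_1,t_2,\dots$ list the positive non-integer rationals without repetition. The
points of $R_k=\NN\cup\{t_1,\dots,t_k\}$ cut $[0,\infty)$ into intervals $[a,b)$, which we
call the \emph{$k$-cells}. For $k\ge1$, let $I_k$ be the $k$-cell with left endpoint
$t_k$.

We define maps $(E_k,\phi_k):[0,\infty)\to\mathbf Z$ which are constant on each $k$-cell.
Let $(E_0,\phi_0)=(x_j,\lambda_j)$ on $[j,j+1)$. For $k\geq 1$, the map
$(E_{k-1},\phi_{k-1})$ is constant on $I_k$. Using the Fact, replace its value there by a
nearby point of $\mathbf Z$ with a different eigenvalue. This gives
$$E_k=E_{k-1}+\one_{I_k}u_k,\qquad\phi_k=\phi_{k-1}+\one_{I_k}d_k,$$
where we can require that $p_k(u_k)\le2^{-k}$ and $0<|d_k|\le|d_{k-1}|/3$, with $d_0=1$.

These maps converge uniformly to a right-continuous map
$(E,\phi):[0,\infty)\to\mathbf V$. Thus $TE=\phi E$ and
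\begin{equation}\label{series}
E=\sum_{j\ge0}\one_{[j,j+1)}\,x_j+\sum_{k\ge1}\one_{I_k}u_k.
\end{equation}
No $I_k$ contains an integer, so $E(j)=x_j$.

The map $\phi$ is one-to-one on each $[j,j+1)$. To see this, take $s<t$ in that interval,
and let $k$ be the least index with $s<t_k\le t$. Since $R_{k-1}$ misses $(s,t]$, we have
$\phi_{k-1}(s)=\phi_{k-1}(t)$ and $t\in I_k$, whereas $s\notin I_k$. Hence
$$|\phi(t)-\phi(s)|\ge|d_k|-\sum_{i>k}|d_i|\ge|d_k|/2>0.$$
In particular, each set $\phi^{-1}\{\lambda\}$ is countable.

\subsection{The measure}
Let $W$ be a white noise for Lebesgue measure $m$ on $[0,\infty)$, and put
$$\xi=\sum_{j\ge0}W(\one_{[j,j+1)})\,x_j+\sum_{k\ge1}W(\one_{I_k})\,u_k.$$
The random coefficients have $L^1$-norm at most $1$, and
$\sum_jp_l(x_j)+\sum_kp_l(u_k)<\infty$ for every $l$. So, almost surely, the series
converges absolutely in $X$. For $x^*\in X^*$, the series obtained by applying $x^*$ to
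\eqref{series} converges absolutely in $L^2(m)$, and therefore
$$x^*(\xi)=W(x^*\circ E).$$
Hence the law $\mu$ of $\xi$ is Gaussian, and $\int|x^*|^2\,d\mu=\int|x^*\circ E|^2\,dm$.
If this number is $0$, right-continuity gives $x^*(x_j)=x^*(E(j))=0$ for all $j$, so
$x^*=0$. By Lemma \ref{criterion} (a), $\mu$ has full support and $T$ is weakly mixing
with respect to $\mu$. \qed

\section{The converse implications}\label{converse}

Part (3) of Theorem \ref{main} rests on the following lemma.

\begin{lemma}\label{eigen}
Let $X$ be a Banach space with cotype $2$, let $\mu$ be a $T$-invariant Gaussian measure,
and let $\sigma$ be the spectral measure of some $x^*\in X^*$. For $\sigma$-almost every
$\lambda$, there is a vector $E(\lambda)\in\ker(T-\lambda)$ with $x^*(E(\lambda))=1$.
\end{lemma}

\begin{proof}
Kolmogorov's extension theorem gives a stationary sequence $(\xi_n)_{n\in\ZZ}$ of random
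vectors with law $\mu$ such that $\xi_{n+1}=T\xi_n$. Any finite sum of variables
$y_n^*(\xi_n)$, with $y_n^*\in X^*$, is a continuous linear functional of the earliest
$\xi_n$ involved. So the closed span of these variables is a Gaussian space $\mathcal G$.
By the definition of $\sigma$, the map $\lambda^n\mapsto x^*(\xi_n)$ extends to a white
noise $W:L^2(\sigma)\to\mathcal G$.

Let $(e_j)_{j\geq1}$ be an orthonormal basis of $L^2(\sigma)$, possibly finite, and put
$$g_j=W(e_j),\qquad v_j=\EE(\overline{g_j}\,\xi_0),\qquad F_N=\sum_{j\le N}e_jv_j.$$
For $y^*\in X^*$, the variable $y^*(\xi_0-W(F_N))\in\mathcal G$ is orthogonal to
$g_1,\dots,g_N$, hence independent of them. Thus $W(F_N)=\EE(\xi_0\,|\,g_1,\dots,g_N)$.
These conditional expectations converge in $L^2(\PP;X)$: this follows from the scalar
martingale theorem by approximating $\xi_0$ by simple functions. By \eqref{cotype}, $F_N$
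converges in $L^2(\sigma;X)$ to some $E$.

The identity $\int\overline fE\,d\sigma=\EE(\overline{W(f)}\,\xi_0)$ holds for $f=e_j$,
hence for all $f\in L^2(\sigma)$. In particular,
$$a_n:=\int\lambda^{-n}E(\lambda)\,d\sigma(\lambda)
=\EE\big(\overline{x^*(\xi_n)}\,\xi_0\big)\qquad(n\in\ZZ).$$
The last expression shows that $Ta_n=a_{n-1}$, by stationarity, and that
$x^*(a_n)=\widehat\sigma(-n)$. So the functions $TE(\lambda)-\lambda E(\lambda)$ and
$x^*(E(\lambda))-1$ have integral $0$ against every $\lambda^{-n}\,d\sigma$. As $X$ is
separable, both vanish $\sigma$-almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Let $T$ be weakly (resp.\ strongly) mixing for a Gaussian measure with full support, and
let $D$ be a countable set (resp.\ a Borel $\mathcal U_0$-set). The spectral measure
$\sigma$ of any $x^*\ne0$ is nonzero and atomless (resp.\ Rajchman), so
$\sigma(\TT\setminus D)>0$. By Lemma \ref{eigen}, $x^*$ does not vanish on
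$\bigcup_{\lambda\in\TT\setminus D}\ker(T-\lambda)$. We conclude by the Hahn--Banach
theorem.
\end{proof}

\section{The strong mixing case}\label{strong}

\subsection{Proof of Theorem \ref{main} (2)}
We need two results on analytic sets.
\begin{itemize}
\item (Debs and Saint Raymond \cite{DSR}) Every analytic $\mathcal U_0$-set is covered by
countably many closed $\mathcal U_0$-sets. In particular, it lies in a Borel
$\mathcal U_0$-set.
\item (Jankov and von Neumann, see \cite[18.1 and 21.10]{K}) If $C\subset X\times\TT$ is
closed, its projection $A\subset\TT$ is analytic, hence universally measurable, and there
is a universally measurable map $E:A\to X$ with $(E(\lambda),\lambda)\in C$ for all
$\lambda\in A$.
\end{itemize}
Note also that if $\sigma\geq0$ is Rajchman, then so is $h\sigma$ for every
$h\in L^1(\sigma)$, because $h$ is an $L^1$-limit of trigonometric polynomials.

Assume that $X$ has type 2 and that the $\TT$-eigenvectors of $T$ are
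$\mathcal U_0$-perfectly spanning. Call $(\sigma,E)$ a \emph{good pair} if $\sigma$ is a
Rajchman probability measure and $E:\operatorname{supp}\sigma\to X$ is continuous with
$TE(\lambda)=\lambda E(\lambda)$.

\begin{fact*}
For every $x^*\ne0$, there is a good pair $(\sigma,E)$ with $x^*\circ E=1$.
\end{fact*}

\begin{proof}[Proof of Fact]
Take $A$ and $E$ as above, for $C=\{(x,\lambda);\ Tx=\lambda x,\ x^*(x)=1\}$. Since $x^*$
vanishes on $\ker(T-\lambda)$ for all $\lambda\in\TT\setminus A$, no Borel
$\mathcal U_0$-set contains $A$. So $\sigma(A)>0$ for some positive Rajchman measure
$\sigma$. By Lusin's theorem, $E$ is continuous on some compact set $\Lambda\subset A$
with $\sigma(\Lambda)>0$. It remains to replace $\sigma$ by
$\one_\Lambda\sigma/\sigma(\Lambda)$.
\end{proof}

By the Hahn--Banach theorem and separability, there are good pairs $(\sigma_j,E_j)$,
$j\in\NN$, such that the ranges of the $E_j$ span a dense subspace of $X$. Rescale them so
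that $p_j\circ E_j\le2^{-j}$. Let $(S,m)$ be the disjoint union of the spaces
$(\operatorname{supp}\sigma_j,\sigma_j)$, and on the $j$-th piece put $E=E_j$ and
$\phi(\lambda)=\lambda$. Then $\int\phi^nh\,dm\to0$ for all $h\in L^1(m)$, since this
holds on each piece.

As $\int p_k(E)^2\,dm<\infty$, there are simple functions $F_k$, supported on sets of
finite measure, with $\int p_k(E-F_k)^2\,dm\le2^{-k}$. Let $W$ be a white noise for $m$.
By \eqref{type}, $W(F_k)$ converges in the Fr\'echet space $L^2(\PP;X)$, and its limit
$\xi$ satisfies $x^*(\xi)=W(x^*\circ E)$ for all $x^*$. If $x^*\circ E=0$ almost
everywhere, then $x^*\circ E_j=0$ for all $j$ by continuity, so $x^*=0$. Hence Lemma
\ref{criterion} (b) applies to the law of $\xi$. \qed

\subsection{Proof of Theorem \ref{sharp}}
Let $P(\lambda)=\sum_{j=0}^d\lambda^jy_j$ be a polynomial with coefficients in a Banach
space, and write $\|P\|_\infty=\sup_{\lambda\in\TT}\|P(\lambda)\|$. For a finite positive
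measure $\sigma$ on $\TT$ with white noise $W_\sigma$, put
$$\Gamma(P,\sigma)=\EE\|W_\sigma(P)\|^2.$$
The vector $(W_\sigma(\lambda^j))_{0\le j\le d}$ has the law of
$R^{1/2}(g_1,\dots,g_{d+1})$, where $R$ is the matrix $(\widehat\sigma(j-k))$. So
$\Gamma(P,\sigma)$ is a continuous function of
$\widehat\sigma(0),\dots,\widehat\sigma(d)$, and $\Gamma(P,t\sigma)=t\,\Gamma(P,\sigma)$
for $t\geq0$. Moreover $\Gamma(P,\sigma+\sigma')\ge\Gamma(P,\sigma)$ by Jensen's
inequality, because $W_{\sigma+\sigma'}(P)$ is distributed as the sum of independent
copies of $W_\sigma(P)$ and $W_{\sigma'}(P)$.

For $q\ge1$, let $K_q$ be the $w^*$-compact set of probability measures $\sigma$ on $\TT$
such that $|\widehat\sigma(n)|\le1/2$ for all $n\ge q$.

\begin{lemma}\label{poly}
Assume that $Y$ does not have type $2$. For all $q\ge1$ and $M>0$, there is a polynomial
$Q$ with coefficients in $\ell^2(Y)$ such that $\|Q\|_\infty\le1$ and
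$\Gamma(Q,\sigma)\ge M$ for every $\sigma\in K_q$.
\end{lemma}

\begin{proof}
We first treat the normalized Lebesgue measure $m$. Choose finitely many nonzero vectors
$y_i\in Y$ with $\sum\|y_i\|^2=1$ and $\EE\|\sum g_iy_i\|^2>8M$. Partition $\TT$ into arcs
$A_i$ with $m(A_i)=\|y_i\|^2$. Let $f_{i,r}$ be the Fej\'er mean of degree $r$ of
$\one_{A_i}$, and put
$$P(\lambda)=\lambda^r\sum_if_{i,r}(\lambda)\,\frac{y_i}{\|y_i\|}.$$
The $f_{i,r}$ are nonnegative with sum $1$, so $\|P\|_\infty\le1$. The factor $\lambda^r$
does not change their Gram matrix, and $f_{i,r}\to\one_{A_i}$ in $L^2(m)$. Hence
$\Gamma(P,m)\to\EE\|\sum g_iy_i\|^2$ as $r\to\infty$. Fix $r$ such that $\Gamma(P,m)>8M$.

For $n\geq1$, put $P_n(\lambda)=P(\lambda^n)$ and define a continuous function on $K_q$ by
$$h_n(\sigma)=\min\big(\Gamma(P_n,\sigma),2M\big).$$
Fix $\sigma\in K_q$, with atomic part $\sigma_a$ and atomless part $\sigma_c$. By
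Dirichlet's approximation theorem, there are integers $n_k\to\infty$ such that
$\lambda^{n_k}\to1$ for every atom $\lambda$. It follows that
$\|\sigma_a\|-\|\sigma_c\|\le1/2$, that is, $\|\sigma_c\|\ge1/4$. By Wiener's lemma,
$\widehat{\sigma_c}(jn)\to0$ for $j=1,\dots,2r$ as $n\to\infty$ in some set of density
$1$. These numbers are Fourier coefficients of the image $\tau_n$ of $\sigma_c$ under
$\lambda\mapsto\lambda^n$. Along this set, we therefore have
$$\Gamma(P_n,\sigma)\ge\Gamma(P_n,\sigma_c)=\Gamma(P,\tau_n)
\longrightarrow\|\sigma_c\|\,\Gamma(P,m)>2M.$$

Thus the Ces\`aro means of $(h_n)$ tend to $2M$ pointwise and boundedly on $K_q$, hence
weakly in $\mathcal C(K_q)$. By Mazur's lemma, some finite convex combination
$\sum\alpha_nh_n$ is at least $M$ on $K_q$. The polynomial
$Q=(\sqrt{\alpha_n}\,P_n)_{n\geq1}$ satisfies $\|Q\|_\infty\le1$ and
$\Gamma(Q,\sigma)=\sum\alpha_n\Gamma(P_n,\sigma)\ge M$ on $K_q$.
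\end{proof}

We can now build the operator. By Lemma \ref{poly} and rescaling, there are polynomials
$Q_q(\lambda)=\sum_j\lambda^jy_{q,j}$, $q\ge1$, with coefficients in $\ell^2(Y)$, such that
$$\|Q_q\|_\infty\le2^{-q}\qquad\text{and}\qquad\Gamma(Q_q,\sigma)\ge1
\quad\text{for all }\sigma\in K_q.$$
Let $Q_0$ be a nonzero constant $y_0\in\ell^2(Y)$, and choose a functional $y_0^*$ with
$y_0^*(y_0)=1$. In the space $\ell^2(\NN^2;\ell^2(Y))$, which is isometric to $\ell^2(Y)$,
put
$$E(\lambda)=\big(2^{-n}\lambda^nQ_q(\lambda)\big)_{n,q\ge0},\qquad
X=\overline{\rm span}\,E(\TT).$$
The bounded operator $(x_{n,q})\mapsto(2x_{n+1,q})$ sends $E(\lambda)$ to
$\lambda E(\lambda)$, so it restricts to an operator $T$ on $X$. Since \eqref{field} holds,
the $\TT$-eigenvectors of $T$ are $\mathcal U_0$-perfectly spanning.

The functional $x^*(x)=y_0^*(x_{0,0})$ satisfies $x^*(T^jE(\lambda))=\lambda^j$. Hence the
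identity
\begin{equation}\label{coord}
x_{0,q}=\sum_jx^*(T^jx)\,y_{q,j}\qquad(q\ge1)
\end{equation}
holds for $x=E(\lambda)$, and so for all $x\in X$.

Suppose that $T$ is strongly mixing for a Gaussian measure $\mu$ with full support in $X$.
The spectral measure $\sigma$ of $x^*$ is nonzero and Rajchman, so
$\sigma/\|\sigma\|\in K_q$ for all large $q$. By \eqref{coord}, the coordinate $x_{0,q}$ is
distributed under $\mu$ as $W_\sigma(Q_q)$. Therefore
$$\int_X\|x\|^2\,d\mu\ge\sum_{q\ge1}\int_X\|x_{0,q}\|^2\,d\mu
=\sum_{q\ge1}\Gamma(Q_q,\sigma)=\infty,$$
which is impossible for a Gaussian measure. \qed

\section{Concluding remarks}\label{final}

\subsection{The gap in the original argument}
The proof of \cite[Lemma 5.4]{BM} obtains an eigenvector field from a tree of open sets
$U_\xi\subset X$. Requirement (iii) of that construction makes the diameter of each child
$U_{\xi\tau}$ small in terms of the number of children, and the field is then declared to
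be super-Lipschitz. But that property (\cite[Definition 5.2]{BM}) asks for such a bound on
the distance between points of two \emph{different} children. This distance is controlled
only by the diameter of $U_\xi$, which was fixed before the number of children was chosen.
The problem does not arise in \cite[section 4]{BM}, where every node has two children.

The Example also contradicts Corollary 1.3 (ii) and Theorem 2.6 of \cite{BM}, and the claim
in Example 1 there that all topologically mixing weighted shifts on $c_0$ are strongly
mixing in the Gaussian sense. Results that use only the weak mixing criterion, the
converses, or the type 2 case are not affected.

\subsection{Two questions}
\begin{enumerate}
\item On an arbitrary complex separable Fr\'echet space, does $\mathcal U_0$-perfect
spanning imply strong mixing for some measure with full support, not necessarily Gaussian?
\item For $1\le p<2$, does it imply strong mixing in the Gaussian sense for operators on
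$\ell^p$ itself?
\end{enumerate}

\end{document}
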